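\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\SBFE}{\textup{\texttt{SBFE}}\xspace}
\newcommand{\SBFC}{\textup{\texttt{SBFC}}\xspace}

\title{Adaptive Function Certification with Correlations:\\
A $\sqrt{n}$ Threshold, and Constant Factors under Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study \emph{adaptive} algorithms that probe $n$ correlated Bernoulli random variables until the outcomes certify the value of a Boolean function. The joint distribution is given by a probability oracle, and the benchmark is the optimal adaptive policy.

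For arbitrary distributions, we determine the approximability of finding $k$ active elements for every $k$, up to polylogarithmic factors. It is $\widetilde\Theta(\min\{k,n/k\})$, and hence $\widetilde\Theta(\sqrt n)$ in the worst case. The previous lower bound was $\Omega(n^{0.16})$. For finding an active basis of a matroid the answer is $\widetilde\Theta(n)$, already for partition matroids of rank $2$. The lower bounds need no complexity assumption. They hold when the oracle reports the probability of any partial assignment with inverse quasi-polynomial relative error.

We then show that negative correlation removes this barrier. If every two variables are negatively correlated under every conditioning, there is an $O(1)$-approximation for \emph{every symmetric function, with arbitrary probing costs}. This covers all conditionally negatively associated distributions, including determinantal measures and random spanning trees. Such a guarantee was previously known for independent variables.

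Finally, we give a $6$-approximation for Graph Probing and a $3\rho$-approximation for Hypergraph Probing with rank $\rho$. These improve the $O(\log k)$ and $O(\rho^2\log k)$ ratios of Ghuge, Moondra and Singh.
\end{abstract}

\section{Introduction}

In \emph{Stochastic Boolean Function Evaluation} (\SBFE), a known function is applied to unknown random bits. Reading a bit has a cost, and we must read enough of them to prove what the value of the function is. The problem models the diagnosis of a system by successive tests, and has a large literature (see the survey \cite{Unl25}). Its basic case, the search for $k$ active elements among $n$, is also known as cost-effective active search \cite{JGM19}.

For independent bits this case can be solved exactly \cite{BD81}, and every symmetric function has a constant-factor approximation \cite{GGN24,Liu22,PS24}. With correlations, a probe can be worth making only for what it says about other elements, and much less is known. Jiang, Garnett and Moseley \cite{JGM19} proved a lower bound of $\Omega(n^{0.16})$ on the ratio of adaptive algorithms that make few inference calls. Ghuge, Moondra and Singh \cite{GMS26} introduced the certification version of the problem (\SBFC), and asked which assumptions on the function or on the distribution avoid such bounds. Their results for matroids and for negative dependence are measured against the best \emph{fixed order} of probes. Against the best adaptive policy, they obtain logarithmic ratios in a model where each element is an OR of a few independent causes.

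We take up their question with the adaptive optimum as the benchmark throughout.

\medskip
\noindent\textbf{Arbitrary correlations.}
We first find the size of the barrier. For $k$-of-$n$, the right exponent is $1/2$. It is attained by the greedy rule that probes the element most likely to be active, so no efficient form of lookahead improves on this rule by more than a polylogarithmic factor in the worst case. Matroid structure does not help. For a partition matroid with two parts, probing everything is already within a logarithmic factor of the best possible guarantee.

\medskip
\noindent\textbf{Structured correlations.}
We then show that the sign of the correlations is enough to remove the barrier. Under conditional negative correlation, all symmetric functions have a constant-factor approximation, although the adaptivity gap can be linear. The algorithm needs no description of the distribution beyond the oracle. We also obtain a constant factor in the Graph Probing model of \cite{GMS26}, where the correlations are positive but come from independent causes.

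\subsection{Problem definitions}

There is a ground set $U$ of $n$ elements, and a random vector $(X_e)_{e\in U}\in\{0,1\}^U$ with distribution $p$, called the \emph{scenario}. Element $e$ is \emph{active} if $X_e=1$. Probing $e$ reveals $X_e$ and costs $c_e>0$; costs are $1$ unless stated otherwise. A \emph{history} $\psi$ is a set of probed elements together with outcomes that have positive probability. A policy chooses each probe as a function of the history. We fix a deterministic optimal policy, write $S^*$ for the random set that it probes, and put $\OPT=\E[c(S^*)]$. Here and below, $c(A)=\sum_{e\in A}c_e$. Logarithms are in base $2$.

\medskip
\noindent\textbf{Certification.}
In matroid-\SBFC, the active elements always contain a basis of a given matroid, and a policy stops once it has probed a basis of active elements. The case of the $k$-uniform matroid is $k$-of-$n$ \SBFC.

\medskip
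\noindent\textbf{Symmetric functions.}
Here $\{0,\dots,n\}$ is partitioned into intervals, called \emph{classes}. If the number of active elements lies in the class $[\ell,h]$, a policy must find $\ell$ active and $n-h$ inactive elements. This is also called unweighted score classification \cite{GGHK18}. Taking the classes to be the maximal intervals on which a symmetric Boolean function is constant gives \SBFE for that function. Both $k$-of-$n$ \SBFE and $k$-of-$n$ \SBFC are special cases.

\medskip
\noindent\textbf{Conditional negative correlation (CNC).}
A distribution is CNC if, given any history, every two unprobed variables have non-positive covariance. This is implied by conditional negative association (CNA), the assumption in \cite{GMS26}. In particular it holds for strongly Rayleigh measures, such as determinantal measures, uniform spanning trees and sampling without replacement \cite{BBL09}.

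\medskip
\noindent\textbf{Graph and Hypergraph Probing \cite{GMS26}.}
There are independent latent bits $Y_j$ with known probabilities $p_j=\Pr(Y_j=1)$. Each element has a known set $N(e)$ of at most $\rho$ latents, and $X_e=\bigvee_{j\in N(e)}Y_j$. Only elements can be probed. A policy stops when it has found $k$ active elements or probed all of $U$. Graph Probing is the case $\rho=2$.

\medskip
Except in Hypergraph Probing, we access $p$ through an oracle. A query is a pair $U_0,U_1\subseteq U$. Let $P$ be the probability that all of $U_0$ is inactive and all of $U_1$ is active. An \emph{oracle of precision $\lambda$} is any function that maps each query to a number between $(1-2^{-\lambda})P$ and $(1+2^{-\lambda})P$. The error is relative, however small $P$ is. Queries may involve any number of elements, and may be made between probes.

\subsection{Results and techniques}

Our first result gives nearly matching bounds for $k$-of-$n$ under arbitrary correlations.

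\begin{theorem}\label{thm:kofn}
Given an oracle of precision $1$, there is a polynomial-time adaptive $O(\min\{k,n/k\})$-approximation algorithm for $k$-of-$n$ \SBFC. Further, let $\lambda\ge\log n$ be an integer. Every randomized algorithm that makes at most $2^\lambda$ calls to an oracle of precision $\lambda$ has approximation ratio
\[
\Omega\left(\frac{\min\{k/\lambda,\ n/k\}}{\log n}\right).
\]
\end{theorem}

Thus, with polynomially many calls and inverse polynomial error, the best ratio lies between $\Omega(\sqrt n/\log^{3/2}n)$ and $O(\sqrt n)$. Even $2^{n^\delta}$ calls with $n^\delta$ correct bits each leave a ratio of $\widetilde\Omega(n^{(1-\delta)/2})$.

The upper bound is a short consequence of the greedy analysis for $k=1$ \cite{FLT04,KKM05}. For the lower bound we hide a few groups of elements whose outcomes help to locate the other active elements, an idea that comes from \cite{JMC17,JGM19}. Two further ingredients are needed. First, the hidden groups start a chain of pointers that takes in fresh randomness at every step, so that an algorithm cannot join it midway. Second, we keep only a random subset of the scenarios. This subset is large enough that likely events keep their probabilities, and small enough that queries about unlikely events return only isolated points that look uniform.

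The same construction rules out any substantial guarantee for matroids. In contrast, the best fixed order can be approximated within $O(\log n)$ \cite{GMS26}.

\begin{theorem}\label{thm:matroid}
Let $\lambda\ge\log n$ be an integer. Every randomized algorithm for adaptive matroid-\SBFC that makes at most $2^\lambda$ calls to an oracle of precision $\lambda$ has approximation ratio $\Omega(n/\lambda)$. This holds even for partition matroids of rank $2$.
\end{theorem}

Both lower bounds allow unlimited computation. They do use the finite precision of the oracle, so the model differs from that of \cite{JGM19}, and we do not prove them for oracles with exact answers.

Our main algorithmic result concerns negative dependence.

\begin{theorem}\label{thm:cnc}
For CNC distributions, there is a randomized polynomial-time $O(1)$-approximation algorithm for evaluating any symmetric function with arbitrary costs, relative to the optimal adaptive policy. An oracle of precision $\log n+9$ suffices.
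\end{theorem}

The proof has two parts. A union bound over the nodes of a decision tree shows that a policy is unlikely to find $k$ active elements unless the \emph{current} marginals of the elements it probes add up to $\Omega(k)$. Hence a probe drawn according to these marginals often belongs to $S^*$, as in Pitt's algorithm for vertex cover \cite{Pit85}. This fails when the total marginal mass is much larger than $k$. We therefore draw only from a greedy prefix of mass $O(k)$, and occasionally probe that whole prefix. We have not optimized the constant, which is large. The proof tolerates a limited amount of positive correlation, and so it also applies when the active set is a uniformly random basis of an arbitrary matroid.

Our last result removes the dependence on $k$, and one factor of $\rho$, from the adaptive guarantees of \cite{GMS26}.

\begin{theorem}\label{thm:hgp}
There is a deterministic polynomial-time $3\rho$-approximation algorithm for Hypergraph Probing. In particular, Graph Probing has a $6$-approximation.
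\end{theorem}

We use the exploration procedure of \cite{GMS26}, which keeps the untouched latents independent. We choose where to explore by the dual greedy rule of \cite{DHK16}. The active latents at which explorations start share no elements, and so a single run of this rule suffices.

\section{Related work}

For independent variables, symmetric functions and score classification were studied in \cite{GGHK18,GGHK22}. The first constant ratio is due to Ghuge, Gupta and Nagarajan \cite{GGN24}. It was improved to $6$ by Liu \cite{Liu22} and to $3+2\sqrt2$ by Plank and Schewior \cite{PS24}. These constants are attained by fixed orders, which cannot give Theorem~\ref{thm:cnc} (see Lemma~\ref{lem:gap}). For unit costs, the best fixed order has a PTAS \cite{NRS25}.

With correlations, Kaplan, Kushilevitz and Mansour \cite{KKM05} gave a $4$-approximation for $1$-of-$n$, extending the bound for Min-Sum Set Cover \cite{FLT04}. The ratio improves to $2$ under CNA \cite{GMS26}. Adaptivity plays no role when $k=1$. For larger $k$, the non-adaptive problem is a form of Generalized Min-Sum Set Cover \cite{BBFT20,BZ26}. The non-adaptive $O(\log n)$ bound for matroids also follows from Submodular Ranking \cite{BDHL26}.

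Adaptive algorithms are known when the support of $p$ is listed explicitly. Their ratio is logarithmic in the size of the support \cite{NKN20}, which is exponential in our setting. The value of lookahead in active search is studied in \cite{GKX12,JMC17,JGM19}.

\section{Adaptive \SBFC under arbitrary correlations}\label{sec:arbitrary}

We prove the upper bound of Theorem~\ref{thm:kofn} in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains its lower bound and Theorem~\ref{thm:matroid}.

\subsection{The $O(\sqrt n)$-approximation for $k$-uniform matroids}\label{sec:upper}

For each unprobed $e$, the algorithm asks for the probability of the current history together with $X_e=1$. It probes the element with the largest answer. With precision $1$, the conditional probability that this element is active is at least a third of the maximum.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kofn}]
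Since $\OPT\ge k$, the ratio is at most $n/k$. Split the run into $k$ phases, each ending with an active element. It suffices to show that a phase starting at history $\psi$ has expected length at most $48\,\E[|S^*|\mid\psi]$. Condition on $\psi$ from now on.

Run the optimal policy, giving it the known outcomes for elements of $\psi$ and the outcome $0$ for all others. Let $e_1,e_2,\dots$ be the other elements that it probes. The true run must find an active element outside $\psi$, and it agrees with this run until it does. So the first index $C$ with $X_{e_C}=1$ exists, and $C\le|S^*|$. Put $F(s)=\Pr(C>s)$, and $s_i=\min\{s:F(s)\le2^{-i-2}\}$ for $i\ge0$.

Within the phase, our algorithm follows a fixed sequence. Consider the probes in it that are reached with probability in $(2^{-i-1},2^{-i}]$. Given that such a probe is reached, one of $e_1,\dots,e_{s_i}$ is active with probability at least $1/2$. So the probe ends the phase with probability at least $1/(6s_i)$. The expected number of these probes that are made is therefore at most $6s_i2^{-i}$. Finally,
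\[
\sum_{i\ge0}2^{-i}s_i=\sum_{s\ge0}\ \sum_{i\ge 0:\,2^{-i}<4F(s)}2^{-i}\le 8\sum_{s\ge0}F(s)=8\,\E[C].\qedhere
\]
\end{proof}

\subsection{Oracle lower bounds}\label{sec:lower}

Split $U$ into \emph{ordinary} groups $1,\dots,m$ of size $q\ge4$, and a \emph{special} group $0$ of size $q_0=n-mq\ge4$. Write $q_i=q$ for $i\ge1$. We assume that $n$ is large and $m\ge128\lambda$, and set
\[
Z=2^\lambda\ge n,\qquad L=30\lambda,\qquad N=2^{\lceil m/8\rceil}.
\]
All $o(1)$ terms tend to zero with $n$, uniformly in the other parameters.

Every scenario will have exactly one active element in each group. We identify it with a \emph{point} of $\prod_{i=0}^m[q_i]$, and let $u$ be the uniform distribution on points. The points consistent with a query or a history form a \emph{box} $R=\prod_iR_i$, where $R_i\subseteq[q_i]$. There are at most $2^n$ boxes. Queries with an empty box are answered by $0$, and we ignore them. A box is \emph{heavy} if $u(R)\ge Z^4/N$, and \emph{light} otherwise.

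\paragraph{Construction.} We draw a random instance as follows.
\begin{enumerate}
\item Order the ordinary groups uniformly at random, and insert the special group at position $L+1$. Call this order $g=(g_1,\dots,g_{m+1})$.
\item Build a forest whose nodes at level $t$ are assignments to the groups $g_1,\dots,g_t$. Its \emph{roots} are all $q^L$ assignments at level $L$. Each node at a level $t\le m$ independently picks a uniformly random pair of distinct values for group $g_{t+1}$; these give its two children. Let $\nu$ be the uniform distribution on the leaves, which are points.
\item Draw $z^0,\dots,z^{N-1}$ independently from $\nu$. Let $p$ be uniform on these $N$ points, counted with multiplicity.
\item On a heavy box $R$, the oracle returns $u(R)$ if this is a legal answer for precision $\lambda$. In all other cases it returns $p(R)$.
\end{enumerate}
Level $t$ has $2^{H_t}$ nodes, where $H_t=L\log q+t-L$. A point $y$ is a leaf with probability $\prod_{t>L}2/q_{g_t}$, so $\E[\nu(y)\mid g]=u(y)$.

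\begin{lemma}\label{lem:main}
Fix an algorithm that makes at most $Z$ oracle calls, and let $T=\lfloor mq/(400\log q)\rfloor$. With probability at least $1/2$ over the instance, the scenario and the algorithm's coins, the following holds. The first $T$ probes miss the active element of some ordinary group, and if $T\le q_0/10$, they also miss that of the special group.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:kofn}]
The bound is trivial unless $k>128\lambda$ and $n\ge4k$. Take $m=k-1$ and $q=\lfloor n/k\rfloor$, so that every active element must be found. A policy that knows the forest probes the groups $g_1,\dots,g_L$ completely, and then follows the forest with at most two probes per group. Hence $\OPT\le Lq+2k$ for every instance. By Lemma~\ref{lem:main}, on some instance the algorithm has expected cost at least $(T+1)/2=\Omega(kq/\log q)$. The ratio is $\Omega(\min\{k/\lambda,q\}/\log q)$.
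\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Take $q=4$ and $m=\lfloor n/8\rfloor$; the bound is trivial if $m<128\lambda$. A basis consists of one ordinary and one special element. Probing $g_1,\dots,g_L$ finds an active ordinary element and leaves two candidates in the special group. So $\OPT\le4L+2$. Since $T=\Theta(n)$ and $T\le q_0/10$, Lemma~\ref{lem:main} gives an instance on which the algorithm pays $\Omega(n)$.
\end{proof}

To prove Lemma~\ref{lem:main}, we identify the boxes on which $\nu$ behaves like $u$. Let $u_t(R)=\prod_{s\le t}|R_{g_s}|/q_{g_s}$. We call $R$ \emph{balanced} for $g$ if
\[
u_t(R)\ge 2^{-H_t/2}/n\qquad\text{for all }L\le t\le m+1 .
\]
The \emph{root of a point} is its restriction to $g_1,\dots,g_L$. The next two lemmas are proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:balanced}
A fixed box $R$ with $u(R)\ge2^{-m/4}$ is balanced with probability at least $1-Z^{-6}$ over $g$.
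\end{lemma}

\begin{lemma}\label{lem:forest}
Fix $g$, and fix at most $2Z^5$ points with pairwise different roots. Let $A$ be a union of balanced boxes whose $u$-measures add up to $s$. Conditioned on all the fixed points being leaves, $\E|\nu(A)-u(A)|\le2Z^{-14}s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By averaging, we may assume that the algorithm is deterministic. We stop it after $T$ probes. The points $z^i$ are exchangeable and the oracle depends only on $p$, so we may take the scenario to be $z^0$. We compare the probabilities of transcripts in two experiments, following Patarin's method \cite{Pat08}.

\medskip\noindent\emph{The ideal run.}
For any points $z^0,\dots,z^{N-1}$, define a run of the algorithm as follows. Probes are answered from $z^0$. A heavy query $R$ is answered by $u(R)$. For a light query $R$, lift its restrictions one group at a time, in the order $0,\dots,m$, and stop just before it becomes heavy. This gives a light box $R^+\supseteq R$ with $u(R^+)\ge Z^4/(nN)\ge1/N$. We \emph{expose} every pair $(i,z^i)$ with $i\ge1$ and $z^i\in R^+$, and answer $|\{i\ge1:z^i\in R\}|/N$.

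The \emph{transcript} $\sigma$ records the queries, the probe outcomes and the exposed pairs. Let $B$ be the box of points consistent with the probes, and let $W$ be the union of the boxes $R^+$. The \emph{boxes of $\sigma$} are $B$, the heavy queries and the boxes $R^+$; there are at most $Z+1$ of them. Since the algorithm is deterministic, a possible transcript $\sigma$ occurs if and only if
\begin{equation}\label{eq:occurs}
z^0\in B,\quad\text{the exposed points have their recorded values},\quad z^i\notin W\text{ for all other }i\ge1 .
\end{equation}
Call a pair $(g,\sigma)$ \emph{good} if:
\begin{enumerate}
\item[(a)] $\sum_{i\ge1}\log(q/|B_i|)\le m/16$, and if $T\le q_0/10$, the active special element was not probed;
\item[(b)] at most $2Z^5$ points are exposed, and their roots are pairwise different;
\item[(c)] all boxes of $\sigma$ are balanced.
\end{enumerate}
Condition (a) implies the conclusion of the lemma. It also gives $u(B)\ge2^{-m/16}/Z$.

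In the \emph{null experiment}, the points $z^i$ are drawn independently from $u$, and independently of $g$.

\begin{claim}\label{cl:null}
In the null experiment, $(g,\sigma)$ is good with probability at least $0.66-o(1)$.
\end{claim}

\begin{proof}
In the ideal run, the algorithm learns about $z^0$ only by probing. A probe into an ordinary group that has received fewer than $q/2$ probes succeeds with probability at most $2/q$. At most $2T/q$ groups receive $q/2$ probes or more. So at most $4T/q$ ordinary active elements are found in expectation, and each adds $\log q$ to the sum in (a). A group with $j$ failed probes and no success adds $\log\frac q{q-j}\le\frac{j\log q}{q-1}$, by convexity. The sum thus has mean at most $6T\log q/q\le0.015m$, and exceeds $m/16$ with probability at most $0.24$. The active special element is found with probability at most $T/q_0$. Hence (a) holds with probability at least $0.66$.

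By Chernoff's bound, with probability at least $1-2^n\eu^{-Z^4/3}$ no light box contains more than $2Z^4$ of the points. Then at most $2Z^5$ points are exposed. Two uniform points agree on at least $3m/4$ ordinary groups with probability at most $2^m4^{-3m/4}=2^{-m/2}$. Since $N^22^{-m/2}=o(1)$, we may assume that no two of the $z^i$ do. The order $g$ is independent of the points, so two exposed points share a root with probability at most $(3/4)^L\le Z^{-12}$. A union bound over at most $4Z^{10}$ pairs gives (b) with probability $1-o(1)$.

When (a) holds, every box of $\sigma$ has $u$-measure at least $2^{-m/4}$. So (c) follows with probability $1-o(1)$ from Lemma~\ref{lem:balanced} and the independence of $g$.
\end{proof}

Say that $\nu$ is \emph{regular} for $\sigma$ if $|\nu(R)-u(R)|\le Z^{-6}u(R)$ for every box $R$ of $\sigma$, and $\nu(W)\le u(W)+1/(ZN)$.

\begin{claim}\label{cl:ratio}
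Let $(g,\sigma)$ be good. In our construction, given $g$, the probability that the ideal run has transcript $\sigma$, that $z^0\notin W$, and that $\nu$ is regular for $\sigma$ is at least $(1-o(1))\Pr_{\mathrm{null}}(\sigma)$.
\end{claim}

\begin{proof}
Let $y^1,\dots,y^K$ be the exposed points. By \eqref{eq:occurs},
\[
{\Pr}_{\mathrm{null}}(\sigma)=\prod_ju(y^j)\cdot u(B)\,(1-u(W))^{N-1-K}.
\]
The $y^j$ have different roots, so the values $\nu(y^j)$ are independent, with means $u(y^j)$. Each takes just one nonzero value, and does so exactly when $y^j$ is a leaf. The probability in the claim therefore equals
\[
\prod_ju(y^j)\cdot\E\Big[\one[\nu\text{ is regular}]\ \nu(B\setminus W)\,(1-\nu(W))^{N-1-K}\ \Big|\ \text{all }y^j\text{ are leaves}\Big].
\]
The measures of the boxes $R^+$ add up to at most $Z^5/N$. Apply Lemma~\ref{lem:forest} and Markov's inequality to $W$ and to each box of $\sigma$. This shows that $\nu$ is regular with conditional probability at least $1-2(Z+2)Z^{-8}$.

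Suppose that $\nu$ is regular. Since $2^{m/16}\ge Z^8$, we have $\nu(W)\le2Z^5/N\le u(B)/Z$. Hence $\nu(B\setminus W)\ge(1-2/Z)u(B)$. Also $u(W)\le1/2$, so
\[
\left(\frac{1-\nu(W)}{1-u(W)}\right)^{N-1-K}\ge\left(1-\frac2{ZN}\right)^N\ge1-\frac2Z .\qedhere
\]
\end{proof}

Sum Claim~\ref{cl:ratio} over the good pairs and use Claim~\ref{cl:null}. With probability at least $0.66-o(1)$ in our construction, the pair $(g,\sigma)$ of the ideal run is good, $z^0\notin W$, and $\nu$ is regular for $\sigma$. Moreover, by Chernoff's bound, with probability at least $1-2^{n+1}\eu^{-Z^2/96}$ every box with $N\nu(R)\ge Z^4/2$ satisfies $|p(R)-\nu(R)|\le\nu(R)/(4Z)$.

Suppose that all these events hold. For each heavy query $R$ of the ideal run, $u(R)$ is a legal answer, so the oracle returns it. For each light query the ideal answer is $p(R)$, because $z^0\notin W$. The true run then coincides with the ideal run, and satisfies (a).
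\end{proof}

\section{$O(1)$-Approximation under negative correlation}\label{sec:cnc}

In this section we prove Theorem~\ref{thm:cnc}. We first note that the algorithm has to be adaptive.

\begin{lemma}\label{lem:gap}
For $k$-of-$n$ with costs and CNC distributions, the adaptivity gap is $\Omega(n)$.
\end{lemma}

\begin{proof}
Take $k=n/2$ independent pairs, each with exactly one active element. One element of each pair costs $1/k$. The other costs $1$ and is active with probability $1/k$. Probing the cheap elements, and then the partners of the inactive ones, costs $2$ in expectation. In a fixed order, one of the last $\lceil k/2\rceil$ expensive elements is active with probability at least $1-\eu^{-1/2}$, and then the cost is at least $k/2$.
\end{proof}

We use only two consequences of CNC. For a set $A$ and a bit $b$, let $N^b_A$ be the number of $e\in A$ with $X_e=b$. For $\kappa\ge1$, call $p$ \emph{$\kappa$-subindependent} if, for every history $\psi$, every bit $b$ and every set $A$ of unprobed elements,
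\begin{align}
\Pr(N_A^b=|A|\mid\psi)&\le\kappa^{|A|}\prod_{e\in A}\Pr(X_e=b\mid\psi),\label{eq:product}\\
\Var(N^b_A\mid\psi)&\le\kappa\,\E[N^b_A\mid\psi].\label{eq:variance}
\end{align}

\begin{lemma}\label{lem:examples}
Every CNC distribution is $1$-subindependent. The uniform distribution on the bases of any matroid is $\eu$-subindependent.
\end{lemma}

The proof is in Appendix~\ref{app:cnc}. We give an $O(\kappa^2)$-approximation for $\kappa$-subindependent distributions when $\kappa$ is known, which implies Theorem~\ref{thm:cnc}.

\subsection{Algorithm}

Fix a history, and let $R$ be the set of unprobed elements. The \emph{need} $K^b\ge0$ is the number of further outcomes $b$ required to certify the class of the scenario. The algorithm does not know the needs, since they depend on $N^1_R=|R|-N^0_R$. Note that $K^b$ is a non-decreasing function of $N_R^b$, and that $K^b\le N^b_R$.

\begin{algorithm}[ht]
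\caption{\textsc{PrefixLottery}}\label{alg:lottery}
\begin{algorithmic}[1]
\While{the history $\psi$ does not certify a class}
\State find an integer $\mu$ with $\Pr(N^1_R\ge\mu\mid\psi)\ge0.4$ and $\Pr(N^1_R\le\mu\mid\psi)\ge0.4$\label{line:median}
\State choose a bit $b$ whose need is positive if $N_R^1=\mu$, and let $k$ be that need\label{line:bit}
\State for each $e\in R$, find $w_e\le1$ with $w_e/2\le\Pr(X_e=b\mid\psi)\le w_e$\label{line:marginals}
\State sort $R$ by non-increasing $w_e/c_e$
\State let $P$ be the shortest prefix with $w(P)\ge24\kappa k$, or $P=R$ if there is none
\State let $\alpha$ be the ratio $w_e/c_e$ of the last element of $P$
\State give weight $w_e/c_e$ to the set $\{e\}$ for each $e\in P$, and weight $\alpha$ to the set $P$
\State draw one of these sets with probability proportional to its weight, and probe it
\EndWhile
\end{algorithmic}
\end{algorithm}

The bit in line~\ref{line:bit} exists, since otherwise $\psi$ would certify a class. The total weight is positive, because $N^b_R\ge k$ with probability at least $0.4$. There are at most $n$ iterations.

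For line~\ref{line:marginals}, take the ratio of two oracle answers, multiply it by $1.1$ and cap it at $1$. For line~\ref{line:median}, we sample the unprobed bits one at a time using the oracle. With precision $\log n+9$, a sample is within total variation distance $0.01$ of the conditional distribution. The median count in $O(\log(1/\delta))$ samples is then a valid $\mu$ with probability at least $1-\delta$. We take $\delta=\min_ec_e/(n\,c(U))$, so that iterations with an invalid $\mu$ cost at most $\min_ec_e$ in total, in expectation. This is at most $\OPT$ whenever any probe is needed.

\subsection{Analysis}

We measure progress by the potential
\[
\Phi=c(S^*\cap R)\cdot\big(\one[K^0\ge1]+\one[K^1\ge1]\big).
\]
It depends on the scenario, never increases, and starts at no more than $2c(S^*)$.

\begin{lemma}\label{lem:progress}
Condition on the history and on a valid $\mu$. The expected cost of the iteration is at most $O(\kappa^2)$ times the expected decrease of $\Phi$.
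\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cnc}]
Sum Lemma~\ref{lem:progress} over the iterations, and add the cost of those with an invalid $\mu$. The total expected cost is $O(\kappa^2)\cdot\OPT$. For CNC distributions, $\kappa=1$ by Lemma~\ref{lem:examples}.
\end{proof}

To prove Lemma~\ref{lem:progress}, fix $\psi,\mu,b,k$ and $w$. All probabilities below are conditioned on $\psi$. The first step shows that $S^*$ must carry a large marginal mass, even though the optimal policy is adaptive.

\begin{lemma}\label{lem:mass}
For every $x>0$,
\[
\Pr\big(N^b_{S^*\cap R}\ge k\ \text{ and }\ w(S^*\cap R)\le x\big)\le(\eu\kappa x/k)^k .
\]
\end{lemma}

\begin{proof}
Substituting the outcomes of $\psi$ into the optimal policy gives a decision tree on $R$. Let $\mathcal V$ be the set of nodes that are entered on the $k$th outcome $b$, and whose path probes elements of total $w$-value at most $x$. For $v\in\mathcal V$, let $A_v$ be the set of the $k$ elements with outcome $b$ on its path. On the event in the lemma, some node of $\mathcal V$ is reached. By \eqref{eq:product}, node $v$ is reached with probability at most $\kappa^k\prod_{e\in A_v}w_e$.

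Put $\theta=k/x$. Consider a random walk down the tree that takes the branch $b$ at a probe of $e$ with probability $\theta w_e/(1+\theta w_e)$. Since $1+\theta w_e\le\eu^{\theta w_e}$, it visits $v\in\mathcal V$ with probability at least $\theta^k\eu^{-\theta x}\prod_{e\in A_v}w_e$. It visits at most one node of $\mathcal V$. Hence $\sum_{v\in\mathcal V}\prod_{e\in A_v}w_e\le(\eu x/k)^k$.
\end{proof}

The second step shows that the prefix often meets the whole need for $b$.

\begin{lemma}\label{lem:finish}
The event $\mathcal E=\{k\le K^b\le N^b_P\}$ has probability at least $0.3$.
\end{lemma}

\begin{proof}
Let $\mu^b$ be the value of $N_R^b$ when $N^1_R=\mu$. Each of $N^b_R\ge\mu^b$ and $N^b_R\le\mu^b$ has probability at least $0.4$. If $P=R$, the first of these events implies $\mathcal E$.

Otherwise $M=\E[N^b_P]\ge12\kappa k$. By \eqref{eq:variance} and Chebyshev's inequality,
\[
\Pr(N^b_P<k)\le\frac{\kappa M}{(11M/12)^2}\le\frac{12}{121}<0.1 .
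\]
So with probability at least $0.3$ we have $k\le N^b_P\le N^b_R\le\mu^b$. By the choice of $k$, all values of $N^b_R$ from $k$ to $\mu^b$ give the same class, and its need is $k$. Thus $K^b=k$, and $\mathcal E$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $\Lambda$ be the total weight in the lottery. We have $w(P)\le25\kappa k$ and $\alpha c(P)\le w(P)$, so
\[
\Lambda\cdot\E[\text{cost}]=\sum_{e\in P}\frac{w_e}{c_e}\,c_e+\alpha c(P)\le50\kappa k .
\]
Given $\psi$, the lottery is independent of the scenario. Consider a scenario in $\mathcal E$. Probing a single element $e\in S^*\cap P$ lowers $\Phi$ by at least $c_e$. Probing $P$ makes $K^b$ zero, and so lowers $\Phi$ by at least $c(S^*\cap R)$. Since $\alpha c_e\ge w_e$ for $e\in R\setminus P$,
\[
\Lambda\cdot\E[\text{decrease of }\Phi]\ge\E\Big[\one_{\mathcal E}\big(w(S^*\cap P)+\alpha\,c(S^*\cap R)\big)\Big]\ge\E\big[\one_{\mathcal E}\ w(S^*\cap R)\big].
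\]
On $\mathcal E$, the optimal policy must find at least $k$ outcomes $b$ in $R$. Apply Lemma~\ref{lem:mass} with $x=k/(20\kappa)$, and Lemma~\ref{lem:finish}. With probability at least $0.3-\eu/20>0.16$, both $\mathcal E$ and $w(S^*\cap R)>x$ hold. The last expectation is therefore at least $k/(125\kappa)$.
\end{proof}

\section{Constant-factor approximation for Graph Probing}\label{sec:hgp}

We prove Theorem~\ref{thm:hgp} for all ranks at once. Let $D_j=\{e:j\in N(e)\}$ and $d_j=|D_j|$. Delete the latents with $p_j=0$ or $d_j=0$. During the run, latent $j$ is
\begin{itemize}
\item \emph{untouched} if no element of $D_j$ has been probed;
\item \emph{closed} if all of $D_j$ has been probed, or some element of $D_j$ was found inactive;
\item \emph{open} otherwise.
\end{itemize}

\subsection{Algorithm}

The inner loop of Algorithm~\ref{alg:hgp} is the exploration procedure of \cite{GMS26}, in iterative form. The credits follow Adaptive Dual Greedy \cite{DHK16}. The algorithm stops as soon as it has found $k$ active elements.

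\begin{algorithm}[ht]
\caption{\textsc{CreditAndExplore}}\label{alg:hgp}
\begin{algorithmic}[1]
\State give every latent credit $0$
\For{rounds $t=1,2,\dots$, while the set $J_t$ of untouched latents is nonempty}
\State let $k_t$ be the number of active elements still needed, and put $a^t_j=\min\{d_j,k_t\}$
\State add $y_tp_ja^t_j$ to the credit of each $j\in J_t$, for the least $y_t\ge0$ at which one of these is $1$
\State choose $j\in J_t$ with credit $1$, call it the \emph{source} of the round, and probe an element of $D_j$
\While{some latent $i$ is open}
\State probe an unprobed element of $D_i$
\EndWhile
\EndFor
\State probe all remaining elements
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:rounds}
The expected number of rounds is at most $2\rho\cdot\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hgp}]
If fewer than $k$ elements are active, both our algorithm and the optimal policy make $n$ probes. Otherwise $|S^*|\ge k$. In this case the last line is not reached, since an element whose latents are all closed is either probed or inactive.

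Each probe is made for some latent $i$. If it fails, it closes $i$. If it succeeds, it opens at most $\rho-1$ latents other than $i$. So a round with $r$ successful probes has at most $1+(\rho-1)r$ failed ones. In every scenario, the cost is thus at most the number of rounds plus $\rho|S^*|$. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Let $I_t\subseteq J_t$ be the set of sources of rounds $t,t+1,\dots$, and let $J^*=\bigcup_{e\in S^*}N(e)$. Every source has credit exactly $1$, and no credit exceeds $1$. Since $|J^*|\le\rho|S^*|$,
\begin{equation}\label{eq:credits}
\#\text{rounds}=\sum_ty_t\sum_{j\in I_t}p_ja_j^t,\qquad\qquad \rho|S^*|\ge\sum_ty_t\sum_{j\in J^*\cap J_t}p_ja^t_j .
\end{equation}
The run of a policy does not depend on $Y_j$ before its first probe in $D_j$. Fix a history $\psi$ at the start of round $t$; it determines $y_t$, $k_t$ and $J_t$. For $j\in J_t$, the three events that $\psi$ occurs, that $j$ is the source of some round, and that $j\in J^*$ are all determined by the other latents. So replacing $p_j$ by $Y_j$ does not change the expectation of either sum in \eqref{eq:credits}. It now suffices to show that, in every scenario,
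\begin{equation}\label{eq:compare}
\sum_{j\in I_t}Y_ja^t_j\le2\sum_{j\in J^*\cap J_t}Y_ja^t_j .
\end{equation}

If the source $j$ of a round has $Y_j=1$, and this is not the last round, then the round finds all $d_j$ elements of $D_j$ for the first time. These $d_j$ add up to less than $k_t$ over the rounds from $t$ on. The last round adds at most $k_t$ to the left side of \eqref{eq:compare}, which is therefore at most $2k_t$.

If $S^*=U$, then $I_t\subseteq J^*$ and \eqref{eq:compare} is immediate. Otherwise $S^*$ contains at least $k_t$ active elements that are unprobed at the start of round $t$. Each of them has a latent $j$ with $Y_j=1$. This latent is not closed, and no latent is open between rounds, so $j\in J^*\cap J_t$. Hence $\sum_{j\in J^*\cap J_t}Y_jd_j\ge k_t$. The same inequality holds with $a^t_j$ in place of $d_j$, which gives \eqref{eq:compare}.
\end{proof}

\appendix

\section{Omitted proofs from Section~\ref{sec:arbitrary}}\label{app:lower}

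\subsection{Proof of Lemma~\ref{lem:balanced}}

For $i\ge1$ put $b_i=\log(q/|R_i|)\in[0,\log q]$, so that $\sum_ib_i\le m/4$. Fix $t\ge L$, and let $\beta$ be the sum of the $b_i$ over the ordinary groups among $g_1,\dots,g_t$. The special group contributes a factor of at least $1/n$ to $u_t(R)$. So the condition at level $t$ holds whenever $\beta\le H_t/2$.

These ordinary groups form a uniformly random subset of size $t$ or $t-1$. By Maclaurin's inequality, and since $2^x\le1+x$ on $[0,1]$,
\[
\E\big[2^{\beta/\log q}\big]\le\Big(\frac1m\sum_{i\ge1}2^{b_i/\log q}\Big)^t\le\Big(1+\frac1{4\log q}\Big)^t\le2^{t/(2\log q)} .
\]
As $q\ge4$, we have $H_t-t=L(\log q-1)\ge(L/2)\log q$. Markov's inequality gives $\Pr(\beta>H_t/2)\le2^{-L/4}$. A union bound over $t$ gives failure probability at most $n2^{-L/4}\le Z^{-6}$. \qed

\subsection{Proof of Lemma~\ref{lem:forest}}

Write $[y]$ for the set of points with the same root as $y$, and put $\varepsilon=Z^{-28}$. We first show that, for every point $y$ and every balanced box $R$,
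\begin{equation}\label{eq:local}
\E\big[\nu(R\cap[y])\ \big|\ y\text{ is a leaf}\big]\le\varepsilon\,u(R)
\qquad\text{and}\qquad
u(R\cap[y])\le\varepsilon\,u(R).
\end{equation}
Suppose that the longest common prefix of $y'$ and $y$ in the order $g$ has length $t$, where $L\le t\le m+1$. Given that $y$ is a leaf, $y'$ is a leaf with probability at most $\prod_{s>t}2/q_{g_s}$. Indeed, the factor at the branching step is $1/(q_{g_{t+1}}-1)\le2/q_{g_{t+1}}$, and the later choices are independent of the conditioning. There are at most $\prod_{s>t}|R_{g_s}|$ such points $y'$ in $R$, and each leaf has mass $2^{-H_{m+1}}$. Their total contribution is at most
\[
2^{-H_t}\prod_{s>t}\frac{|R_{g_s}|}{q_{g_s}}=2^{-H_t}\,\frac{u(R)}{u_t(R)}\le n\,2^{-H_t/2}\,u(R)\le n\,2^{-L}\,u(R).
\]
Summing over at most $n$ values of $t$ gives the first bound in \eqref{eq:local}, since $n^22^{-L}\le\varepsilon$. The second follows from the same display with $t=L$, because $u(R\cap[y])\le2^{-H_L}u(R)/u_L(R)$. Summing over the boxes that make up $A$, both bounds hold for $A$ with right-hand side $\varepsilon s$.

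Let $A_1$ be the set of points of $A$ that share a root with one of the fixed points, and let $A_2=A\setminus A_1$. Trees with different roots are independent. By \eqref{eq:local}, the conditional expectation of $\nu(A_1)+u(A_1)$ is at most $4Z^5\varepsilon s$.

The conditioning does not affect $\nu(A_2)$. This variable has mean $u(A_2)$, and is a sum of independent terms, one for each root. Bounding the variance of each term by its second moment,
\[
\Var\,\nu(A_2)\le\sum_{y\in A_2}\E\big[\nu(y)\,\nu(A\cap[y])\big]=\sum_{y\in A_2}u(y)\,\E\big[\nu(A\cap[y])\ \big|\ y\text{ is a leaf}\big]\le\varepsilon s^2 .
\]
Hence the conditional expectation of $|\nu(A)-u(A)|$ is at most $(4Z^5\varepsilon+\sqrt\varepsilon)s\le2Z^{-14}s$. \qed

\section{Omitted proofs from Section~\ref{sec:cnc}}\label{app:cnc}

\subsection{Proof of Lemma~\ref{lem:examples}}

Both classes of distributions are closed under conditioning on a history, and under flipping all bits. For matroids, these operations give a minor and the dual. So it suffices to treat the empty history and $b=1$. Write $\pi_e=\Pr(X_e=1)$.

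For a CNC distribution, conditioning on one more element being active never raises the probability that another is active. The chain rule then gives \eqref{eq:product} with $\kappa=1$. All covariances are non-positive, which gives \eqref{eq:variance}.

For a matroid, let $G(z)=\E\prod_ez_e^{X_e}$, a multiple of the generating polynomial of its bases. Anari, Oveis Gharan and Vinzant \cite{AOV18} proved that $\log G$ is concave on the positive orthant. At the all-ones vector, $\ln G$ has value $0$ and gradient $\pi$. Its Hessian there is the covariance matrix of $X$ minus $\mathrm{diag}(\pi)$. This matrix is negative semidefinite, which gives \eqref{eq:variance}.

Concavity also gives $\ln G(z)\le\sum_e\pi_e(z_e-1)$. We may assume that $\pi_e>0$ for all $e\in A$. Take $z_e=1/\pi_e$ for $e\in A$, and $z_e=1$ otherwise. Then
\[
\Pr(N^1_A=|A|)\prod_{e\in A}\frac1{\pi_e}\le G(z)\le\eu^{|A|},
\]
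which is \eqref{eq:product} with $\kappa=\eu$. \qed

\end{document}
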